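\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[title]{appendix}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp Lifespan of Small Solutions to the Prandtl Equations with Data in the Gevrey Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
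\begin{document}
\maketitle

\begin{abstract}
We determine how long small Gevrey-2 solutions of the two- and three-dimensional Prandtl equations exist when the outer flow is at rest. Every datum of size $\e$ and Gevrey radius $\delta$ gives a solution up to $\log(1+t)=c\delta\e^{-1/2}$, and some data of this size give no solution beyond $\log(1+t)=C\delta\e^{-1/2}$. In three dimensions only polynomial lower bounds were known. For a Gevrey index $1<s<2$, we show that the linear decay rate is guaranteed exactly until $\log t$ is of order $\delta\e^{-1/s}$. Both directions come from one cancellation mechanism, used in self-similar variables. It gives an energy estimate with the correct loss of radius, and it reduces the eigenvalue problem at the self-similar shear flow to a harmonic oscillator.
\end{abstract}

\tableofcontents

\section{Introduction}
We consider the Prandtl equations with zero outer flow, posed in $\{t>0,\ x\in\R^d,\ y>0\}$ with $d=1$ or $d=2$:
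\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u+v\p_yu=\p_y^2u,\\
&\nabla\cdot u+\p_yv=0,\\
&u|_{y=0}=0,\quad v|_{y=0}=0,\quad \lim_{y\to+\infty}u=0,\\
&u|_{t=0}=u_0(x,y).
\end{aligned}\right.
\end{equation}
Here $u\in\R^d$ is the tangential velocity, $v$ is the normal velocity, and $\nabla=\nabla_x$. The cases $d=1,2$ describe the boundary layers of two- and three-dimensional flows.

The term $v\p_yu$ loses one tangential derivative. Local solvability therefore requires either monotonicity, as in the theory of Oleinik \cite{OS}, or strong regularity in $x$. Analytic data were treated by Sammartino and Caflisch \cite{SC}, and Gevrey data with non-degenerate critical points by G\'erard-Varet and Masmoudi \cite{GM}. Dietert and G\'erard-Varet \cite{DG} reached the Gevrey class $2$ without structural assumptions, and Li, Masmoudi and Yang \cite{LMY} did so in three dimensions. Recently Wang and Zhao \cite{WZ} adapted the auxiliary functions of \cite{LMY} to compressible boundary layers, and estimated them by a direct energy method with a shrinking radius. The index $2$ matches the linear instability proved by G\'erard-Varet and Dormy \cite{GD}, after formal work of Cowley, Hocking and Tutty \cite{CHT}. De Anna and Kortum related this instability to the harmonic oscillator \cite{DK1}, and used it to prove linear ill-posedness in the Gevrey class $4$ \cite{DK2}.

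Much less is known for long times. Large data can blow up \cite{EE}. For analytic data of size $\e$, Zhang and Zhang \cite{ZZ} obtained the lifespan $\e^{-4/3}$. Ignatova and Vicol \cite{IV} improved it to $\exp(\e^{-1}/\log\e^{-1})$ for $d=1$, and Lin and Zhang \cite{LZ} treated $d=2$. The global results for $d=1$ of Paicu and Zhang \cite{PZ} and of Wang, Wang and Zhang \cite{WWZ} are set in a framework where the flux $\int_0^\infty u\,dy$ vanishes at all times. We impose no such constraint. Without it, the best Gevrey-2 result that we know is due to Pan and Xu \cite{PX}: for $d=2$ and every $n$, the lifespan is at least $c_n\e^{-n}$. They point out that their method gives neither almost global nor global existence.

We settle both questions, and find the exact order of the logarithm of the lifespan. For $1<s\le2$ and $0<\delta\le1$, let $\cG^s_\delta$ consist of the real data $u_0=u_0^\flat(y)+u_0^\sharp(x,y)$ with $u_0=\p_y^2u_0=0$ at $y=0$, for which
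\[
\|u_0\|_{\cG^s_\delta}\triangleq\sum_{j=0}^3\Big(\|e^{\frac{y^2}8}\p_y^ju_0^\flat\|_{L^2(\R_+)}+\|e^{\frac{y^2}8}\jb{D_x}^{11}e^{\delta\jb{D_x}^{1/s}}\p_y^ju_0^\sharp\|_{L^2(\R^d\times\R_+)}\Big)
\]
is finite. We call $u_0^\flat$ the shear part. For $s=2$ and $u_0^\flat=0$ these are the hypotheses of \cite{PX}, up to a change of radius. A \emph{Gevrey-2 solution} on $[0,T]$ is a solution of \eqref{eq:main} such that, for some $A$ and all $m\ge0$,
\begin{equation}\label{eq:class}
\sup_{0\le t\le T,\ x\in\R^d}\ \sum_{j=0}^3\big\|e^{\frac{y^2}{8(1+t)}}\p_y^j\nabla^mu(t,x,\cdot)\big\|_{L^2(\R_+)}\le A^{m+1}(m!)^2 .
\end{equation}
The lifespan $T^*(u_0)$ is the supremum of the times $T$ for which such a solution exists. Our results are as follows.

\begin{theorem}\label{thm:lower}
There are absolute constants $\e_0,c,C>0$ with the following property. Let $d\in\{1,2\}$, $1<s\le2$, $0<\delta\le1$ and $\|u_0\|_{\cG^s_\delta}\le\e\le\e_0$. Then \eqref{eq:main} has a unique Gevrey-2 solution on $[0,T]$, where
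\[
\log(1+T)=c\,\delta\,\e^{-1/s}.
\]
It remains of Gevrey class $s$ with radius $\delta/2$, in the sense of \eqref{eq:final}, and
\begin{equation}\label{eq:decay}
(1+t)\|(u,\nabla u)(t)\|_{L^\infty}\le C\e,\qquad 0\le t\le T.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:upper}
There are absolute constants $\e_0,C>0$ such that, for $d\in\{1,2\}$, $0<\delta\le1$ and $0<\e\le\e_0$, some $u_0$ with $\|u_0\|_{\cG^2_\delta}\le\e$ satisfies $\log(1+T^*(u_0))\le C\delta\e^{-1/2}$. When $d=2$, this datum can be taken compactly supported in $x$. Together with Theorem \ref{thm:lower}, this gives
\[
\frac{c\,\delta}{\sqrt\e}\ \le\ \inf_{\|u_0\|_{\cG^2_\delta}\le\e}\log\big(1+T^*(u_0)\big)\ \le\ \frac{C\delta}{\sqrt\e}.
\]
\end{theorem}

\begin{theorem}\label{thm:exit}
There is an absolute constant $c_*>0$ with the following property. Let $d\in\{1,2\}$, $1<s<2$, $0<\delta\le1$, and let $\e$ be small depending on $s,\delta$. Then there are a datum $u_0$, compactly supported in $x$ with $\|u_0\|_{\cG^s_\delta}\le\e$, and a time $t$ with $\log(1+t)\le C_s\delta\e^{-1/s}$, such that either $T^*(u_0)\le t$ or $(1+t)\|\nabla u(t)\|_{L^\infty}\ge c_*$.
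\end{theorem}

\begin{remark}
For $s<2$, Theorem \ref{thm:exit} shows that the time scale of \eqref{eq:decay} is optimal, but it does not assert a singularity. For $d=1$, the datum of Theorem \ref{thm:upper} has a nonzero shear part, and its derivatives become unbounded along a sequence $x\to\infty$. For compactly supported data with $d=1$, the same proof excludes only a bound that is uniform over the data.
\end{remark}

\begin{remark}
Two difficulties separate these statements from earlier work.
\begin{enumerate}[label=(\Roman*)]
\item The heat flow on the half line decays like $1/t$, which just fails to be integrable. A loss of any power of $t$, in the solution or in the auxiliary functions, reduces the lifespan to a power of $\e^{-1}$. This is what happens in \cite{PX}.
\item Gevrey-2 data have amplitude $e^{-\delta\sqrt k}$ at frequency $k$. An upper bound on the lifespan must follow such a perturbation, in the nonlinear equation, over a time that does not shrink as $k\to\infty$. The growing solutions of \cite{GD,DK2} are linear, and are controlled only for times tending to zero.
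\end{enumerate}
\end{remark}

We treat both by the cancellation of \cite{DG,LMY}, in the form used in \cite{WZ}. If $w$ solves the linearized equation, one defines $\cU$ and $\lambda$ by
\[
(\p_t+u\cdot\nabla+v\p_y-\p_y^2)\int_0^y\cU\,d\tilde y=\int_0^y\nabla\cdot w\,d\tilde y,\qquad \lambda\triangleq w-\p_yu\int_0^y\cU\,d\tilde y,
\]
and estimates $\lambda$ with half a derivative more than $\cU$. We weight $\cU$ by $\sqrt\e$, as in \cite{PX}. The new point for (I) is that, in the self-similar time $\tau=\log(1+t)$, the equation for $\cU$ has a spectral gap. Heuristically, at frequency $\xi$ the system becomes
\[
\p_\tau\lambda\approx\e\,\cU,\qquad \p_\tau\cU+\tfrac12\cU\approx|\xi|\lambda .
\]
Its growth rate is $\min\{\e|\xi|,(\e|\xi|)^{1/2}\}\le(\e|\xi|)^{1/s}$, so the radius decreases at the rate $\e^{1/s}$. For (II), the self-similar shear flow is stationary in $\tau$, and the same substitution factorizes its resolvent. This yields exact unstable eigenvalues. From them we build exact nonlinear solutions by a convergent series, in the spirit of Grenier \cite{Gr} and Grenier and Nguyen \cite{GN}.

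Section 2 sets up the variables and the norms. Section 3 contains the energy estimates, and Section 4 constructs the unstable solutions. The theorems are proved in Section 5, using a local uniqueness lemma whose proof is in the appendix.

We write $\jb\xi=(1+|\xi|^2)^{1/2}$. The letters $c,C$ denote absolute positive constants, unless a dependence is stated or shown by a subscript.

\section{Preliminaries}

\subsection{Self-similar variables}
Following the usual practice for the heat equation \cite{EK}, put
\[
\tau=\log(1+t),\qquad z=\frac y{\sqrt{1+t}},\qquad u=\frac{U(\tau,x,z)}{1+t}.
\]
Then \eqref{eq:main} becomes
\begin{equation}\label{eq:ss}
\p_\tau U+(\A-1)U+N(U,U)=0,\qquad U|_{z=0}=0,\qquad U|_{\tau=0}=u_0,
\end{equation}
where
\[
\A=-\p_z^2-\frac z2\p_z,\qquad N(f,g)=f\cdot\nabla g+V[f]\p_zg,\qquad V[f]=-\int_0^z\nabla\cdot f\,d\tilde z.
\]
We shall often use the identity
\begin{equation}\label{eq:comm}
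\p_z\A=(\A-\tfrac12)\p_z .
\end{equation}

\subsection{Functional spaces}
Let $\cH=L^2(\R_+,e^{z^2/4}dz)$. Let $\cH^j$ be the space of functions whose derivatives up to order $j$ lie in $\cH$, and put $|f|_j=\|\p_z^jf\|_{\cH}$. For $j=1,2,3$, the subspace $\cH^j_D$ is defined by $f(0)=0$, together with $f''(0)=0$ when $j=3$.

\begin{lemma}\label{lem:H}
For $f\in\cH^1$ and $g\in\cH$,
\[
|f|_0^2\le2|f|_1^2,\qquad |zf|_0\le4|f|_1,\qquad \|f\|_{L^\infty}\le C|f|_1,\qquad \Big\|\int_0^zg\Big\|_{L^\infty}\le C|g|_0 .
\]
If $f(0)=0$, then $|f|_0\le|f|_1$. The Dirichlet and Neumann realizations $\A_D,\A_N$ of $\A$ are self-adjoint in $\cH$, with compact resolvent and quadratic form $|f|_1^2$. The domain of $\A_D^{j/2}$ is $\cH^j_D$ for $j=1,2,3$, and $|\A_D^{j/2}f|_0$ is equivalent to $|f|_j$.
\end{lemma}

\begin{proof}
With $\tilde f=e^{z^2/8}f$, an integration by parts gives
\begin{equation}\label{eq:osc}
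|f|_1^2=\int_0^\infty|\tilde f'|^2+\Big(\frac{z^2}{16}+\frac14\Big)|\tilde f|^2\,dz .
\end{equation}
The lowest Neumann and Dirichlet eigenvalues of $-\p_z^2+z^2/16$ are $\frac14$ and $\frac34$. This gives the $L^2$ inequalities and the compactness. The $L^\infty$ bounds follow from the Cauchy--Schwarz inequality. The last assertion follows from \eqref{eq:comm} and the identity $|f|_2^2=|\A f|_0^2+\frac12|f|_1^2$.
\end{proof}

Fix $1<s\le2$ and put $a=\frac1{2s}\in[\frac14,\frac12)$. For a radius $0<\rho\le1$ and $f=f^\flat(z)+f^\sharp(x,z)$, define
\[
\|f\|_{r,j}^2\triangleq e^{2\rho}|f^\flat|_j^2+\int_{\R^d}\jb\xi^{2r}e^{2\rho\jb\xi^{1/s}}|\widehat{f^\sharp}(\xi,\cdot)|_j^2\,d\xi,\qquad X_r(f)\triangleq\sum_{j=0}^3\|f\|_{r-j,j}.
\]
Thus the shear part is treated as an extra mode of frequency zero. We write $\|f\|_r=\|f\|_{r,0}$, and $\jb{\cdot,\cdot}_r$ for the corresponding real inner product, so that $|\jb{f,g}_r|\le\|f\|_{r-\theta}\|g\|_{r+\theta}$. For $\rho=\delta$, the norm $\|\cdot\|_{11,3}$ is equivalent to that of $\cG^s_\delta$, with absolute constants.

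\subsection{Product estimates}

\begin{lemma}\label{lem:prod}
Let $f,g$ be real. Then
\begin{align}
&\|fg\|_r\le C_r\|f\|_{r,1}\|g\|_r,\qquad \Big\|g\int_0^zf\Big\|_r\le C_r\|f\|_r\|g\|_r&&(r\ge2),\label{eq:prod}\\
&\sum_{j=1}^3\|N(f,g)\|_{r-j,j-1}\le C_rX_r(f)X_r(g)&&(r\ge5),\label{eq:N}\\
&|\jb{f\cdot\nabla g,g}_r|\le C\|f\|_{7,1}\|g\|_{r+a}^2&&(2\le r\le3).\label{eq:transport}
\end{align}
\end{lemma}

\begin{proof}
The function $\jb\xi^{1/s}$ is subadditive and $d\le2$. Hence, for $r\ge2$, the weight $\Lambda(\xi)=\jb\xi^re^{\rho\jb\xi^{1/s}}$ defines an algebra of functions of $x$. Combining this with the $L^\infty$ bounds of Lemma \ref{lem:H} gives \eqref{eq:prod}. Leibniz' rule in $z$ and \eqref{eq:prod} give \eqref{eq:N}.

In \eqref{eq:transport} only $g^\sharp$ enters. We have $|\nabla\Lambda|\le C\jb\xi^{2a-1}\Lambda$. For $\xi'$ on the segment from $\zeta$ to $\xi$,
\[
\Lambda(\xi')\le C\Lambda(\xi-\zeta)\Lambda(\zeta),\qquad \jb{\xi'}^{2a-1}\le C\jb{\xi-\zeta}^{1-2a}\jb\zeta^{2a-1}.
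\]
Therefore
\[
|\zeta|\,|\Lambda(\xi)-\Lambda(\zeta)|\le C\jb{\xi-\zeta}^2\Lambda(\xi-\zeta)\,\Lambda(\zeta)\jb\zeta^a\jb\xi^a .
\]
By Young's inequality, the commutator $[\Lambda(D),f]\cdot\nabla g$ contributes at most $C\|f\|_{r+4,1}\|g\|_{r+a}^2$. The remaining term is $-\frac12\int(\nabla\cdot f)|\Lambda(D)g^\sharp|^2e^{z^2/4}$, which obeys the same bound.
\end{proof}

\section{A priori estimates}\label{sec:priori}
In this section $\e,\nu,\delta\in(0,1]$, and $\gamma\ge1$ is a large constant. All norms at time $\tau$ are taken with the radius
\begin{equation}\label{eq:rho}
\rho(\tau)=\delta-\gamma\e^{1/s}\tau,\qquad 0\le\tau\le T\le\frac\delta{2\gamma\e^{1/s}} .
\end{equation}
Given a vector field $U$, we put $V=V[U]$ and
\[
\cL\triangleq\p_\tau+\A-1-\nu\Delta_x+U\cdot\nabla+V\p_z .
\]
The artificial viscosity $\nu$ serves only to construct solutions, and no constant in this section depends on it. We first study the linearized equation under the following hypothesis.

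\begin{assumption}\label{ass}
The fields $U,w$ are real and $w|_{z=0}=0$. For every $r$, the norms $\|(U,w)\|_{r,3}$ and $\|\p_\tau(U,w)\|_{r,1}$ are bounded on $[0,T]$. For some $M\ge1$,
\begin{equation}\label{eq:lin}
\|U\|_{7,3}+\|\p_\tau U\|_{3,1}\le M\e,\qquad \cL w+N(w,U)=F+\p_zG .
\end{equation}
\end{assumption}

Let $\cU$, with $\eta\triangleq\int_0^z\cU\,d\tilde z$, be the solution of
\begin{equation}\label{eq:defU}
(\cL+1)\cU+\p_zU\cdot\nabla\eta-(\nabla\cdot U)\cU=\nabla\cdot w,\qquad \p_z\cU|_{z=0}=0,\qquad \cU|_{\tau=0}=0 .
\end{equation}
This is a linear parabolic problem with principal part $\A_N-\nu\Delta_x$. By \eqref{eq:prod}, the other terms are of first order. So it has a unique solution, with $\|\cU\|_{r,2}$ and $\|\p_\tau\cU\|_r$ in $L^2(0,T)$ for every $r$. By \eqref{eq:comm}, integration of \eqref{eq:defU} from $z=0$ gives
\begin{equation}\label{eq:eta}
(\cL+\tfrac32)\eta=-V[w].
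\end{equation}
Define $\lambda\triangleq w-\eta\,\p_zU$. Then $\lambda|_{z=0}=0$ and $\lambda|_{\tau=0}=w|_{\tau=0}$. We use the quantities
\begin{align*}
\mathcal E&=\|\lambda\|_{5/2}^2+\e\|\cU\|_2^2,& \cK&=\|\lambda\|_{5/2+a}^2+\e\|\cU\|_{2+a}^2,\\
\mathcal D&=\|\lambda\|_{5/2,1}^2-\|\lambda\|_{5/2}^2,& \mathcal J&=\e\|\lambda\|_{5/2+a}\|\cU\|_{5/2-a}.
\end{align*}
Lemma \ref{lem:H} gives $\mathcal D\ge0$, and \eqref{eq:prod} gives
\begin{equation}\label{eq:recover}
\|w\|_2^2\le C(1+M^2\e)\mathcal E,\qquad \|w\|_{2+a}^2\le C(1+M^2\e)\cK .
\end{equation}

\subsection{Estimate on $\cU$}

\begin{proposition}\label{prop:U}
Under Assumption \ref{ass},
\[
\frac\e2\frac d{d\tau}\|\cU\|_2^2+\gamma\e^{1+1/s}\|\cU\|_{2+a}^2+\frac{3\e}4\|\cU\|_{2,1}^2+\nu\e\|\nabla\cU\|_2^2\le C_M\e\cK+\mathcal J .
\]
\end{proposition}

\begin{proof}
Insert $w=\lambda+\eta\,\p_zU$ in \eqref{eq:defU}. The term $\p_zU\cdot\nabla\eta$ cancels, and we find
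\begin{equation}\label{eq:U}
(\cL+1)\cU=\nabla\cdot\lambda+(\nabla\cdot\p_zU)\eta+(\nabla\cdot U)\cU .
\end{equation}
Take the product $\jb{\cdot,\cU}_2$. The operator $\p_\tau+\A_N-\nu\Delta_x$ yields
\[
\frac12\frac d{d\tau}\|\cU\|_2^2+\gamma\e^{1/s}\|\cU\|_{2+a}^2+\|\cU\|_{2,1}^2+\nu\|\nabla\cU\|_2^2 .
\]
By Lemma \ref{lem:prod}, the term $U\cdot\nabla\cU$ and the last two terms of \eqref{eq:U} contribute at most $C_M\e\|\cU\|_{2+a}^2$. Moreover,
\[
|\jb{V\p_z\cU,\cU}_2|\le\tfrac14\|\cU\|_{2,1}^2+C_M\e\|\cU\|_2^2,\qquad |\jb{\nabla\cdot\lambda,\cU}_2|\le\|\lambda\|_{5/2+a}\|\cU\|_{5/2-a}.
\]
Multiplication by $\e$ finishes the proof.
\end{proof}

\subsection{Estimate on $\lambda$}

\begin{proposition}\label{prop:lambda}
Under Assumption \ref{ass},
\begin{multline*}
\frac12\frac d{d\tau}\|\lambda\|_{5/2}^2+\gamma\e^{1/s}\|\lambda\|_{5/2+a}^2+\frac12\mathcal D\\
\le C_M(\e\cK+\mathcal J)+\nu\e\|\nabla\cU\|_2^2+\frac C\e\big(\|F\|_{5/2-a}^2+\|G\|_{5/2}^2\big).
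\end{multline*}
\end{proposition}

\begin{proof}
The product rule and \eqref{eq:eta} give
\[
\cL(\eta\,\p_zU)=\eta\,(\cL-\tfrac12)\p_zU-V[w]\p_zU-2\cU\p_z^2U-2\nu\nabla\eta\cdot\nabla\p_zU .
\]
When this is subtracted from the equation for $w$, the term $V[w]\p_zU$ cancels:
\begin{equation}\label{eq:lambda}
\cL\lambda=-\lambda\cdot\nabla U+b\eta+2\cU\p_z^2U+2\nu\nabla\eta\cdot\nabla\p_zU+F+\p_zG .
\end{equation}
Here $b\triangleq-\p_zU\cdot\nabla U-(\cL-\frac12)\p_zU$, and $\|b\|_3\le C_M\e$ by \eqref{eq:lin}. Take the product $\jb{\cdot,\lambda}_{5/2}$. The operator $\p_\tau+\A_D-1-\nu\Delta_x$ yields
\[
\frac12\frac d{d\tau}\|\lambda\|_{5/2}^2+\gamma\e^{1/s}\|\lambda\|_{5/2+a}^2+\mathcal D+\nu\|\nabla\lambda\|_{5/2}^2 .
\]

(1) \underline{Convection terms}. By Lemma \ref{lem:prod}, $U\cdot\nabla\lambda$ and $\lambda\cdot\nabla U$ contribute at most $C_M\e\cK$. Since $\|\lambda\|_{5/2,1}\le\mathcal D^{1/2}+\|\lambda\|_{5/2}$, the term $V\p_z\lambda$ contributes at most $\frac14\mathcal D+C_M\e\cK$.

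(2) \underline{Coupling terms}. Since $\frac52-a\ge2$, \eqref{eq:prod} gives
\[
\|b\eta+2\cU\p_z^2U\|_{5/2-a}\le C_M\e\|\cU\|_{5/2-a}.
\]
So these terms contribute at most $C_M\mathcal J$.

(3) \underline{The viscous term}. It contributes at most
\[
C_M\nu\e\|\nabla\cU\|_2\|\lambda\|_3\le\nu\e\|\nabla\cU\|_2^2+C_M\nu\e\|\lambda\|_3^2\le\nu\e\|\nabla\cU\|_2^2+\nu\|\nabla\lambda\|_{5/2}^2+C_M'\e\cK,
\]
where we used $C_M\e\jb\xi\le|\xi|^2+C_M'\e$.

(4) \underline{Source terms}. We have $|\jb{F,\lambda}_{5/2}|\le\e\cK+\e^{-1}\|F\|_{5/2-a}^2$. Since $\lambda|_{z=0}=0$, integration by parts and Lemma \ref{lem:H} give
\[
|\jb{\p_zG,\lambda}_{5/2}|=|\jb{G,\p_z\lambda+\tfrac z2\lambda}_{5/2}|\le3\|G\|_{5/2}\|\lambda\|_{5/2,1}\le\tfrac14\mathcal D+\e\cK+C\e^{-1}\|G\|_{5/2}^2 .
\]
Adding (1)--(4) proves the claim.
\end{proof}

The gap of the Neumann problem enters when the two estimates are added.

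\begin{proposition}\label{prop:linear}
There is $\gamma_0(M)$ such that, under Assumption \ref{ass} and for $\gamma\ge\gamma_0(M)$,
\begin{equation}\label{eq:energy}
\frac d{d\tau}\mathcal E+\gamma\e^{1/s}\cK+\mathcal D+\e\|\cU\|_{2,1}^2\le\frac C\e\big(\|F\|_{5/2-a}^2+\|G\|_{5/2}^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $0\le1-2a\le2a$, we have $(\e\jb\xi)^{1-2a}\le1+(\e\jb\xi)^{2a}$. With Lemma \ref{lem:H}, this gives
\[
\e^{2-2a}\|\cU\|_{5/2-a}^2\le\e\|\cU\|_2^2+\e^{1+2a}\|\cU\|_{2+a}^2\le2\e\|\cU\|_{2,1}^2+\e^{1/s}\cK .
\]
Consequently
\[
C_M\mathcal J\le C_M'\e^{2a}\|\lambda\|_{5/2+a}^2+\tfrac18\e^{2-2a}\|\cU\|_{5/2-a}^2\le C_M''\e^{1/s}\cK+\tfrac\e4\|\cU\|_{2,1}^2 .
\]
Now add Propositions \ref{prop:U} and \ref{prop:lambda}, use $\e\le\e^{1/s}$, and take $\gamma$ large.
\end{proof}

\subsection{Estimates on $U$ and its normal derivatives}
Put $\A_\nu=\A_D-\nu\Delta_x$, and consider the regularized equation
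\begin{equation}\label{eq:reg}
\p_\tau U+(\A_\nu-1)U+N(U,U)=0 .
\end{equation}

\begin{proposition}\label{prop:boot}
There is an absolute constant $C_1\ge4$ with the following property. Let $M_0\ge1$, and let $\gamma$ be large and $\e$ small, depending only on $M_0$. Let $U$ be an $\cH^3_D$-valued solution of \eqref{eq:reg} on $[0,T]$, with $X_r(U)$ bounded for every $r$. If $\|U(0)\|_{11,3}\le\e$ and $X_{10}(U)\le M_0\e$ on $[0,T]$, then $X_{10}(U)\le C_1\e$ on $[0,T]$.
\end{proposition}

\begin{proof}
Write $X=X_{10}(U)$. By \eqref{eq:reg} and \eqref{eq:N}, the bound in \eqref{eq:lin} holds with $M=CM_0$. We assume $M^2\e\le1$. Note that $T\le1/(\gamma\e)$ by \eqref{eq:rho}.

(1) \underline{Top tangential derivatives}. Let $\p=\p_{x_i}$ and $w_i=\p^8U$. Then
\[
\cL w_i+N(w_i,U)=-\sum_{j=1}^7\binom8jN(\p^jU,\p^{8-j}U).
\]
For $2\le j\le6$, \eqref{eq:prod} gives $\|N(\p^jU,\p^{8-j}U)\|_{5/2}\le C\|U\|_{9,1}\|U\|_{10}$. For $j=1$ we write
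\[
V[\p U]\p_z\p^7U=\p_z\big(V[\p U]\p^7U\big)+(\nabla\cdot\p U)\p^7U .
\]
The functions $V[\p U]\p^7U$, $(\nabla\cdot\p U)\p^7U$ and $\p^7U\cdot\nabla\p U$ have $\|\cdot\|_{5/2}$ norm at most $CX^2$. The two remaining terms satisfy
\[
\|\p U\cdot\nabla\p^7U\|_{5/2-a}+\|V[\p^7U]\p_z\p U\|_{5/2-a}\le C\|U\|_{4,1}\|U\|_{10+a},
\]
because $\frac12-a\le a$. Thus $w_i$ satisfies \eqref{eq:lin} with
\[
\|F\|_{5/2-a}+\|G\|_{5/2}\le CX\Big(X+\sum_l\|w_l\|_{2+a}\Big).
\]
Let $\mathcal E$ and $\cK$ now denote the sums over $i$ of the quantities attached to $w_i$. By \eqref{eq:energy} and \eqref{eq:recover},
\[
\frac d{d\tau}\mathcal E+\gamma\e^{1/s}\cK\le C_M(\e^3+\e\cK).
\]
For $\gamma\ge C_M$ we obtain $\mathcal E\le\mathcal E(0)+C_M\e^3T\le C\e^2$. Hence $\|w_i\|_2\le C\e$, with $C$ independent of $M_0$.

(2) \underline{Lower tangential derivatives}. The semigroup $e^{-\tau(\A_\nu-1)}$ is a contraction, and $\rho$ decreases. So \eqref{eq:N} gives $\|U\|_9\le C\e+CTM_0^2\e^2\le C\e$, provided that $\gamma\ge M_0^2$. With step (1), $\|U\|_{10}\le C\e$.

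(3) \underline{Normal derivatives}. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
U(\tau)=e^{-\tau\A_\nu}U(0)+\int_0^\tau e^{-(\tau-\tau')\A_\nu}\big(U-N(U,U)\big)(\tau')\,d\tau' .
\end{equation}
Here $N(U,U)$ vanishes at $z=0$, and $\|\A_D^{1/2}e^{-\tau\A_D}\|\le C\tau^{-1/2}e^{-\tau/2}$ because $\A_D\ge1$. By Lemma \ref{lem:H} and \eqref{eq:N},
\[
\sup_{[0,T]}\|U\|_{10-j,j}\le C\e+C\sup_{[0,T]}\|U\|_{10-j,j-1}+CM_0^2\e^2,\qquad j=1,2,3.
\]
Since $M_0^2\e\le1$, the result follows from step (2) by induction on $j$.
\end{proof}

\section{Unstable solutions}
In this section $d=1$. Let $h(z)=ze^{-z^2/4}$. Then $\A h=h$ and $\A h'=\frac32h'$, so $\e h$ is a stationary solution of \eqref{eq:ss}. The maximum $h_*$ of $h$ is attained only at $z_*=\sqrt2$, and
\begin{equation}\label{eq:h}
h''(z_*)=-h_*,\qquad h_*-h(z)\ge c\min\{(z-z_*)^2,1\}.
\end{equation}
Our goal is the following family of exact solutions.

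\begin{proposition}\label{prop:unstable}
There is an absolute constant $\kappa_0\ge2\pi$ with the following property. Let $\e,\delta\in(0,1]$, $1<s\le2$ and $\kappa\triangleq\e k\ge\kappa_0$. Then \eqref{eq:ss} has a real Gevrey-2 solution
\[
U^k=\e h+\sum_{n\in\mathbb Z}p_n(\tau,z)e^{inkx},\qquad p_n(\tau,\cdot)\in\cH^3_D,
\]
on an interval $[0,\tau_k]$ with $\tau_k\le C\delta k^{1/s}\kappa^{-1/2}$, such that $|U^k|\le C\e$ and
\begin{gather}
\sum_n\jb{nk}^{11}e^{\delta\jb{nk}^{1/s}}|p_n(0)|_3\le C\e k^{11}e^{-2\delta k^{1/s}},\label{eq:small}\\
|p_1(\tau_k)|_0\ge\tfrac12\e\kappa^{-9}.\label{eq:large}
\end{gather}
Moreover, $\|\p_xU^k(\tau_k)\|_{L^\infty}$ is positive and depends only on $\kappa$.
\end{proposition}

\subsection{Factorization of the resolvent}
On the mode $e^{ikx}$, the linearization of \eqref{eq:ss} at $\e h$ is $\p_\tau+L_\kappa$, where
\[
L_\kappa f\triangleq(\A-1)f+i\kappa\Big(hf-h'\int_0^zf\Big),\qquad f\in\cH^2_D .
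\]
For $\re\sigma>0$ and $\kappa\in\R$, let $Q=\sigma+\A-1+i\kappa h$, with Dirichlet and Neumann realizations $Q_D$ and $Q_N$. By Lemma \ref{lem:H}, $Q_D$ and $Q_N+1$ have compact inverses of norm at most $1/\re\sigma$. Put
\begin{equation}\label{eq:S}
S(\sigma,\kappa)\triangleq2i\kappa\,Q_D^{-1}h''(Q_N+1)^{-1},\qquad\text{so that}\quad\|S(\sigma,\kappa)\|\le\frac{C|\kappa|}{(\re\sigma)^2}.
\end{equation}
The next lemma is the stationary form of \eqref{eq:U} and \eqref{eq:lambda}.

\begin{lemma}\label{lem:factor}
Given $\lambda\in\cH^2_D$, let $\cU=i\kappa(Q_N+1)^{-1}\lambda$, $\eta=\int_0^z\cU$ and $f=\lambda+h'\eta$. Then $f\in\cH^2_D$ and
\[
(\sigma+L_\kappa)f=Q_D\big(I-S(\sigma,\kappa)\big)\lambda .
\]
If $f=0$, then $\lambda=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $\p_z(Q+\frac32)\eta=(Q+1)\cU+i\kappa h'\eta=i\kappa f$. At $z=0$ we have $(Q+\frac32)\eta=-\cU'(0)=0$. Hence $(Q+\frac32)\eta=i\kappa\int_0^zf$. Since $\A h'=\frac32h'$,
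\[
Q(h'\eta)=h'(Q+\tfrac32)\eta-2h''\cU=i\kappa h'\int_0^zf-2h''\cU .
\]
Therefore $(\sigma+L_\kappa)f=Q\lambda-2h''\cU$, which is the stated identity.

If $f=0$, then $(Q+\frac32)\eta=0$. The functions $\A\eta=-\cU'-\frac z2\cU$ and $h\eta$ lie in $\cH$, so $(\sigma+\frac12)\eta\in\cH$. Thus $\eta\in\cH^2_D$. Since $Q_D+\frac32$ is injective, $\eta=0$, and then $\lambda=0$.
\end{proof}

\subsection{An unstable eigenvalue}
Let $\omega=\sqrt{h_*/2}\,e^{-i\pi/4}$. For $\kappa>0$ and $\re\zeta>0$, write
\[
S_\kappa(\zeta)\triangleq S(-i\kappa h_*+\sqrt\kappa\,\zeta,\ \kappa).
\]
We use the complex harmonic oscillator $H=-\p_Z^2+\omega^2Z^2$ on $L^2(\R)$, with form domain $\{f:f',Zf\in L^2\}$. Its spectrum is $\{(2l+1)\omega:l=0,1,\dots\}$, and $He^{-\omega Z^2/2}=\omega e^{-\omega Z^2/2}$; see \cite{Da}.

\begin{lemma}\label{lem:eigen}
\begin{enumerate}[label=(\roman*)]
\item Let $\kappa_n\to\infty$ and $\zeta_n\to\zeta$, where $\re\zeta>0$ and $\zeta\ne\omega$. Then the operators $I-S_{\kappa_n}(\zeta_n)$ have uniformly bounded inverses for large $n$.
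\item For all large $\kappa$ there is $\zeta_\kappa$ such that $I-S_\kappa(\zeta_\kappa)$ is not injective, and $\zeta_\kappa\to\omega$ as $\kappa\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) \underline{The limit operator}. Let $\kappa_n\to\infty$ and $\zeta_n\to\zeta$ with $\re\zeta>0$, and put $S_n=S_{\kappa_n}(\zeta_n)$. Define isometries $J_n:\cH\to L^2(\R)$ by
\[
J_nf(Z)=\kappa_n^{-1/8}\big(e^{z^2/8}f\big)(z_*+\kappa_n^{-1/4}Z),
\]
extended by zero. We claim that
\begin{equation}\label{eq:limit}
J_ng_n\rightharpoonup g\ \text{ weakly}\quad\Longrightarrow\quad J_nS_ng_n\to4\omega^2(\zeta+H)^{-2}g\ \text{ strongly}.
\end{equation}
Let $f_n$ be $\sqrt{\kappa_n}Q_D^{-1}g_n$ or $\sqrt{\kappa_n}(Q_N+1)^{-1}g_n$. Test its equation with $f_n$. The real part gives $|f_n|_0^2+\kappa_n^{-1/2}|f_n|_1^2\le C$, with $C$ independent of $n$. The imaginary part then gives $\sqrt{\kappa_n}\,|(h_*-h)^{1/2}f_n|_0^2\le C$. By \eqref{eq:osc} and \eqref{eq:h},
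\[
\int_{Z>-\kappa_n^{1/4}z_*}|\p_ZJ_nf_n|^2+\big(1+\min\{Z^2,\sqrt{\kappa_n}\}\big)|J_nf_n|^2\,dZ\le C .
\]
So $(J_nf_n)$ is precompact in $L^2(\R)$, and every limit $f$ lies in the form domain of $H$. We have $e^{z^2/8}\A e^{-z^2/8}=-\p_z^2+\frac{z^2}{16}+\frac14$, and $i\sqrt{\kappa_n}(h-h_*)\to\omega^2Z^2$ locally uniformly in $Z$. Hence $(\zeta+H)f=g$, and so $J_nf_n\to(\zeta+H)^{-1}g$. Also $h''(z_*+\kappa_n^{-1/4}Z)\to-h_*$ pointwise and boundedly. Applying these facts to the factors in \eqref{eq:S}, and using $-2ih_*=4\omega^2$, we obtain \eqref{eq:limit}.

(2) \underline{Proof of (i)}. Suppose that (i) fails. Since $S_n$ is compact, along a subsequence there are unit vectors $\lambda_n$ with $(I-S_n)\lambda_n\to0$ and $J_n\lambda_n\rightharpoonup\lambda$. By \eqref{eq:limit}, the convergence is strong and $\lambda=4\omega^2(\zeta+H)^{-2}\lambda$. Thus $\lambda\neq0$ and
\[
(\zeta+H-2\omega)(\zeta+H+2\omega)\lambda=0 .
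\]
It follows that $\zeta=(\pm2-2l-1)\omega$ for some $l\ge0$. Among these numbers only $\omega$ has positive real part, a contradiction.

(3) \underline{Proof of (ii)}. Fix $0<r<\re\omega$. Suppose that, for a sequence $\kappa_n\to\infty$, the operator $I-S_{\kappa_n}(\zeta)$ is invertible whenever $|\zeta-\omega|\le r$. The inverses are holomorphic in $\zeta$, and by (i) they are uniformly bounded on the circle $|\zeta-\omega|=r$ for large $n$. By the maximum principle they are uniformly bounded at $\zeta=\omega$. But $\lambda_n=J_n^*e^{-\omega Z^2/2}$ satisfies $J_n\lambda_n\to e^{-\omega Z^2/2}$, and \eqref{eq:limit} gives $(I-S_{\kappa_n}(\omega))\lambda_n\to0$. This is a contradiction. Since $r$ is arbitrary, (ii) follows from the Fredholm alternative.
\end{proof}

\subsection{Construction of the nonlinear solutions}

\begin{proof}[Proof of Proposition \ref{prop:unstable}]
Write $-i\kappa h_*+\sqrt\kappa\,\zeta_\kappa=\beta+i\alpha$. For $\kappa\ge\kappa_0$ we have $\beta\ge c\sqrt\kappa$ and $|\beta+i\alpha|\le C\kappa$. By Lemmas \ref{lem:factor} and \ref{lem:eigen}, there is $f_\kappa\in\cH^2_D$ with
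\[
(\beta+i\alpha+L_\kappa)f_\kappa=0,\qquad |f_\kappa|_0=1.
\]
This equation also gives $f_\kappa\in\cH^3_D$, $|f_\kappa|_2\le C\kappa$ and $|f_\kappa|_3\le C\kappa^2$.

(1) \underline{Absence of resonances}. For $j\ge2$ and $|n|\le j$, put $\sigma_{j,n}=j\beta+in\alpha$. We claim that the operators $I-S(\sigma_{j,n},n\kappa)$ have inverses bounded uniformly in $j$, $n$ and $\kappa\ge\kappa_0$. By conjugation we may take $n\ge0$. By \eqref{eq:S}, $\|S(\sigma_{j,n},n\kappa)\|\le Cn/j^2$. This settles the case $n=0$, and all $j$ larger than an absolute constant. For each of the finitely many remaining pairs,
\[
S(\sigma_{j,n},n\kappa)=S_{n\kappa}(\zeta),\qquad \zeta=\frac{j\re\zeta_\kappa+in\im\zeta_\kappa}{\sqrt n}.
\]
As $\kappa\to\infty$, this $\zeta$ has a limit whose real part is at least $\sqrt2\re\omega$. So Lemma \ref{lem:eigen}(i) proves the claim, after increasing $\kappa_0$.

Given $F\in\cH^1_D$, apply Lemma \ref{lem:factor} to $\lambda=(I-S)^{-1}Q_D^{-1}F$. We obtain a solution $f$ of $(\sigma_{j,n}+L_{n\kappa})f=F$. Here $|\lambda|_0\le C|F|_0/(j\sqrt\kappa)$ and $|\cU|_0\le C\sqrt\kappa|\lambda|_0$, so that $|f|_0\le C|F|_0/j$. Reading off $\A f$ from the equation, we find $f\in\cH^3_D$ and
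\begin{equation}\label{eq:res}
j|f|_0+|f|_2\le C\kappa|F|_0,\qquad |f|_3\le C|F|_1+Cj\kappa|f|_1 .
\end{equation}

(2) \underline{The series}. With $\vartheta(\tau)=\vartheta_0e^{\beta\tau}$, we look for
\begin{equation}\label{eq:series}
U^k=\e h+\e\sum_{j\ge1}\vartheta(\tau)^j\sum_{|n|\le j}f_{j,n}(z)e^{in(kx+\alpha\tau)},
\end{equation}
where $f_{1,1}=f_\kappa$, $f_{1,0}=0$ and $f_{j,-n}=\overline{f_{j,n}}$. Equation \eqref{eq:ss} holds if, for $j\ge2$,
\[
(\sigma_{j,n}+L_{n\kappa})f_{j,n}=F_{j,n}\triangleq-i\kappa\sum_{\substack{j_1+j_2=j\\n_1+n_2=n}}\Big(n_2f_{j_1,n_1}f_{j_2,n_2}-n_1f_{j_2,n_2}'\int_0^zf_{j_1,n_1}\Big).
\]
We solve these equations successively by step (1). Put $b_j=\sum_n(j|f_{j,n}|_0+|f_{j,n}|_2)$. Lemma \ref{lem:H} gives
\[
\sum_n\big(|F_{j,n}|_0+j^{-1}|F_{j,n}|_1\big)\le C\kappa\sum_{j_1+j_2=j}b_{j_1}b_{j_2}.
\]
By \eqref{eq:res}, $b_j\le C\kappa^2\sum b_{j_1}b_{j_2}$, while $b_1\le C\kappa$. Comparison with the Catalan numbers yields $b_j\le C\kappa(C\kappa^3)^{j-1}$. The second bound in \eqref{eq:res} then gives, after increasing $\kappa_0$,
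\begin{equation}\label{eq:coef}
\sum_n|f_{j,n}|_3\le Cj\kappa^2(C\kappa^3)^{j-1}\le\kappa^{4j}.
\end{equation}

(3) \underline{Choice of the amplitude}. Take $\vartheta_0=\kappa^{-9}e^{-4\delta k^{1/s}}$ and $\tau_k=4\delta k^{1/s}/\beta$. Then $\vartheta\le\kappa^{-9}$ on $[0,\tau_k]$, with equality at $\tau_k$. By \eqref{eq:coef}, the series \eqref{eq:series} converges geometrically in $\cH^3$, even for $x$ in a complex strip. So it defines a Gevrey-2 solution with $|U^k|\le C\e$.

For $|n|\le j$ we have $\jb{nk}\le2jk$. Hence the left side of \eqref{eq:small} is at most
\[
\e\sum_{j\ge1}\kappa^{-5j}(2jk)^{11}e^{-2j\delta k^{1/s}}\le C\e k^{11}e^{-2\delta k^{1/s}}.
\]
Next, $|p_1(\tau_k)|_0\ge\e(\kappa^{-9}-\sum_{j\ge2}\kappa^{-5j})\ge\frac12\e\kappa^{-9}$. Finally, $\p_xU^k(\tau_k)$ is a function of $(kx+\alpha\tau_k,z)$ that depends only on $\kappa$, and it is nonzero by \eqref{eq:large}.
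\end{proof}

\section{Proof of the main results}
We need the following local uniqueness statement, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cone}
Let $U^1,U^2$ be Gevrey-2 solutions of \eqref{eq:ss} on $[0,T]$, of arbitrary size, with $\sup|U^2|<c_0$. If $U^1=U^2$ for $\tau=0$ and $|x-x_0|\le\ell$, then $U^1=U^2$ for $|x-x_0|\le\ell-c_0\tau$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
After multiplying $\e$ by an absolute constant, we may assume $\|u_0\|_{11,3}\le\e$ with $\rho=\delta$. Take $M_0=2C_1$ in Proposition \ref{prop:boot}, and fix $\gamma$ and $\e_0$ accordingly. Let $\tau_*=\delta/(2\gamma\e^{1/s})$.

(1) \underline{Approximate solutions}. Truncate $u_0^\sharp$ to the frequencies $|\xi|\le1/\nu$, and use the result as datum for \eqref{eq:reg}. For $f$ vanishing at $z=0$, $0<\tau\le\tau_*$ and $\theta\in\{0,\frac12\}$, the spectral theorem gives
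\[
X_{r+\theta}(e^{-\tau\A_\nu}f)\le C_{\nu,\tau_*}\tau^{-\frac{1+\theta}2}\sum_{j=1}^3\|f\|_{r-j,j-1}.
\]
Use this with $\theta=0$ and \eqref{eq:N} in \eqref{eq:duhamel}, with the decreasing radius \eqref{eq:rho}. The contraction principle gives a local solution $U^\nu$, with $X_{10}(U^\nu)$ continuous. It extends within $[0,\tau_*]$ as long as this norm stays bounded. Repeated use of the case $\theta=\frac12$ shows that every $X_r(U^\nu)$ is then bounded as well.

(2) \underline{Uniform bounds}. Initially $X_{10}(U^\nu)\le C_1\e$, after increasing $C_1$ if necessary. Proposition \ref{prop:boot} improves the bound $2C_1\e$ to $C_1\e$. By continuity, $U^\nu$ exists on $[0,\tau_*]$ and $X_{10}(U^\nu)\le C_1\e$ there.

(3) \underline{Passage to the limit}. By \eqref{eq:reg}, $\|\p_\tau U^\nu\|_{3,1}$ is bounded uniformly in $\nu$. So a subsequence converges locally uniformly, together with its first derivatives in $x$ and $z$. The limit solves \eqref{eq:ss} and satisfies
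\begin{equation}\label{eq:final}
\|U(\tau)\|_{7,3}\le C_1\e\quad\text{with }\rho=\delta/2,\qquad 0\le\tau\le\tau_* .
\end{equation}
This implies \eqref{eq:class} and \eqref{eq:decay}. Uniqueness follows from Lemma \ref{lem:cone} with $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\chi$ be a cutoff of Gevrey class $\frac32$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\e'=c_1\e$, where $c_1$ is a small absolute constant. We apply Proposition \ref{prop:unstable} with amplitude $\e'$, with $s=2$, and with frequencies $k_l\to\infty$ to be chosen. The times $\tau_{k_l}$ are bounded independently of the frequency:
\[
\tau_{k_l}\le C\delta k_l^{1/2}(\e'k_l)^{-1/2}=C\delta(\e')^{-1/2}\triangleq\tau^* .
\]
Write $U^{k_l}(0)=\e'h+P_l$. By \eqref{eq:small} and subadditivity of the weight,
\begin{equation}\label{eq:cut}
\|\phi P_l\|_{\cG^2_\delta}\le C_\phi\,\e'k_l^{11}e^{-2\delta\sqrt{k_l}}
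\end{equation}
for every compactly supported $\phi(x)$ of Gevrey class $\frac32$. The right side tends to zero as $k_l\to\infty$.

(1) \underline{The case $d=1$}. Set
\[
u_0=\e'h(y)+\sum_{l\ge1}\chi(x-4l)P_l(x,y).
\]
If $c_1$ is small and $k_l$ grows fast enough, \eqref{eq:cut} gives $\|u_0\|_{\cG^2_\delta}\le\e$. Suppose that a Gevrey-2 solution $U$ exists on $[0,\tau^*]$. At $\tau=0$ it agrees with $U^{k_l}$ for $|x-4l|\le1$. We have $|U^{k_l}|\le C\e'$, and $\e'\tau^*\le C\sqrt{\e_0}$ is small. By Lemma \ref{lem:cone}, $U=U^{k_l}$ at time $\tau_{k_l}$ for $|x-4l|\le\frac12$. This interval contains a full period of $U^{k_l}$. Taking the Fourier coefficient over that period and using \eqref{eq:large}, we get
\begin{equation}\label{eq:blow}
\sup_x|\p_x^{10}U(\tau_{k_l},x,\cdot)|_0\ge k_l^{10}\cdot\tfrac12\e'(\e'k_l)^{-9}=\tfrac12(\e')^{-8}k_l\longrightarrow\infty .
\end{equation}
This contradicts \eqref{eq:class}. Hence $\log(1+T^*(u_0))\le\tau^*$.

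(2) \underline{The case $d=2$}. Choose cutoffs $\chi_l$ of Gevrey class $\frac32$ with disjoint supports in $[0,1]$, and points $y_l$ with $\chi_l(y_l)=1$. Set $u_0=(u_{0,1},0)$, where
\[
u_{0,1}=\chi(x_1)\Big(\e'\chi(x_2)h(y)+\sum_{l\ge1}\chi_l(x_2)P_l(x_1,y)\Big).
\]
As before, we can arrange $\|u_0\|_{\cG^2_\delta}\le\e$. Suppose that $U=(U_1,U_2)$ is a Gevrey-2 solution on $[0,\tau^*]$. Then $U_2$ solves the linear equation
\[
(\p_\tau+\A-1+U\cdot\nabla+V[U]\p_z)U_2=0,
\]
with zero data and bounded coefficients. The energy inequality \eqref{eq:flux} on large shrinking balls and Gronwall's lemma give $U_2=0$. Therefore, for each fixed $x_2$, $U_1$ is a Gevrey-2 solution of the problem with $d=1$. On the slice $x_2=y_l$, its datum agrees with $U^{k_l}(0)$ for $|x_1|\le1$. So \eqref{eq:blow} holds for $\p_{x_1}^{10}U_1$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
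Take $\chi$ as above, but of a Gevrey class with index in $(1,s)$. Put $\e'=c_s\e$ and $k=\kappa_0/\e'$, and let $U^k$ be given by Proposition \ref{prop:unstable} with amplitude $\e'$. Then $\tau_k\le C_s\delta\e^{-1/s}$. Define
\[
u_0=\chi(x)U^k(0)\quad(d=1),\qquad u_0=\big(\chi(x_1)\chi(x_2)U^k(0,x_1,y),\,0\big)\quad(d=2).
\]
By \eqref{eq:small}, $\|u_0\|_{\cG^s_\delta}\le\e$ if $c_s$ is small and $\e$ is small depending on $s,\delta$. Also $\e'\tau_k\le C_s\e^{1-1/s}$ is small. Suppose that the solution exists on $[0,\tau_k]$. As in the previous proof, it agrees with $U^k$ on a full period at time $\tau_k$, on the slice $x_2=0$ if $d=2$. Hence $\|\nabla U(\tau_k)\|_{L^\infty}\ge\|\p_xU^k(\tau_k)\|_{L^\infty}$. The right side is a positive number $c_*$ that depends only on $\kappa_0$.
\end{proof}

\begin{appendices}
\section{Proof of Lemma \ref{lem:cone}}\label{app}
Let $B_\tau=\{|x-x_0|\le\ell-c_0\tau\}$. By \eqref{eq:ss}, each $\p_\tau U^i$ is bounded, with Gevrey-2 bounds in $\cH^1$. By a continuity argument and translation in time, it suffices to prove the conclusion on some short interval $[0,\tau_1]$. Constants in this appendix may depend on $U^1,U^2$.

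(1) \underline{The auxiliary functions}. Let $\chi$ be a Gevrey-2 cutoff equal to $1$ near $B_0$. Put
\[
w=\chi(U^1-U^2),\qquad U=\tfrac12\chi(U^1+U^2).
\]
Since $U=U^2$ on $B_0$ at $\tau=0$, we have $|U|\le c_0$ on $[0,\tau_1]\times B_0$ for small $\tau_1$. Since $N$ is bilinear, the residual
\[
F_0\triangleq\p_\tau w+(\A-1)w+N(U,w)+N(w,U)
\]
vanishes for $x\in B_0$. Assumption \ref{ass} holds with $s=2$, $\e=1$, a small $\delta$, a large $M$, $F=F_0-\nu\Delta_xw$ and $G=0$.

By Proposition \ref{prop:linear}, the functions $\lambda$ and $\cU$ are bounded in $L^\infty_\tau$ for $\|\cdot\|_2$, and in $L^2_\tau$ for $\|\cdot\|_{2,1}$. These bounds hold with radius $\delta/2$, on a short interval, uniformly in $\nu$. Let $\nu\to0$ and take weak limits, still denoted by $\lambda,\cU$. They satisfy $w=\lambda+\p_zU\int_0^z\cU$, and they vanish on $B_0$ at $\tau=0$. By \eqref{eq:U} and \eqref{eq:lambda}, for $x\in B_0$ they solve, in the variational sense,
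\begin{equation}\label{eq:local}
\begin{aligned}
(\p_\tau+U\cdot\nabla+\A_D)\lambda&=\mathcal B_1\lambda+\mathcal B_2\cU,\\
(\p_\tau+U\cdot\nabla+\A_N)\cU&=\nabla\cdot\lambda+\mathcal B_3\cU,
\end{aligned}
\end{equation}
where, with $\eta=\int_0^z\cU$ and with $b$ taken at $\nu=0$,
\begin{gather*}
\mathcal B_1\lambda=\lambda-V\p_z\lambda-\lambda\cdot\nabla U,\qquad \mathcal B_2\cU=b\eta+2\cU\p_z^2U,\\
\mathcal B_3\cU=-V\p_z\cU+(\nabla\cdot\p_zU)\eta+(\nabla\cdot U)\cU .
\end{gather*}
For fixed $(\tau,x)$, the operators $\mathcal B_1,\mathcal B_3$ map $\cH^1$ to $\cH$, and $\mathcal B_2$ maps $\cH$ to $\cH$. For some $A$, the norms of their $j$-th derivatives in $x$, as well as $\|\nabla^jU\|_{L^\infty}$, are at most $A^{j+1}(j!)^2$.

(2) \underline{Estimate in the cone}. Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(B_\tau;\cH)$. Since $|U|\le c_0$, the boundary flux has a favorable sign, and
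\begin{equation}\label{eq:flux}
\frac12\frac d{d\tau}\|f\|^2\le\big((\p_\tau+U\cdot\nabla)f,f\big)+C\|f\|^2 .
\end{equation}
Let $\varrho(\tau)=\varrho_0-\Gamma\tau$, with $\tau_1$ so small that $\varrho\ge\varrho_0/2$. Define
\[
e_m^2=\frac{\varrho^{2m}}{(m!)^4}\Big((m+1)^2\|\nabla^m\lambda\|^2+\|\nabla^m\cU\|^2\Big),
\]
and define $\tilde e_m$ in the same way from $\p_z\lambda$ and $\p_z\cU$. Choose $\varrho_0\le1/(2A)$ so small that $\sum(m+1)e_m^2$ is bounded and $\sum\tilde e_m^2$ is integrable in time.

Apply $\nabla^m$ to \eqref{eq:local}, and use \eqref{eq:flux} and Leibniz' rule. We have
\[
\frac{\varrho^m}{(m!)^2}\binom mjA^j(j!)^2=(A\varrho)^j\binom mj^{-1}\frac{\varrho^{m-j}}{((m-j)!)^2}.
\]
Moreover $m+1\le(j+1)(m-j+1)$, and $\binom mj\ge m-j+1$ for $1\le j\le m$. The last inequality handles the commutator with $U\cdot\nabla$. The term $\nabla\cdot\lambda$ contributes at most $C(m+1)e_me_{m+1}$. Altogether,
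\[
\frac12\frac d{d\tau}e_m^2+\frac{\Gamma m}\varrho e_m^2+\tilde e_m^2\le Ce_m\sum_{j=0}^m\frac{j+1}{2^j}\Big(\tilde e_{m-j}+(m+1)(e_{m-j}+e_{m-j+1})\Big),
\]
with $C$ independent of $m$ and $\Gamma$. By Young's inequality for sequences, the sum over $m$ of the right side is at most $\sum\tilde e_m^2+C\sum(m+1)e_m^2$. For large $\Gamma$ we conclude that
\[
\frac d{d\tau}\sum_me_m^2\le C\sum_me_m^2 .
\]
Since every $e_m(0)$ vanishes, $\lambda=0$ and $\cU=0$ on $B_\tau$ for $\tau\le\tau_1$. Hence $w=0$ there. \qed
\end{appendices}

\begin{thebibliography}{99}
\bibitem{CHT} S.~J. Cowley, L.~M. Hocking and O.~R. Tutty, The stability of solutions of the classical unsteady boundary-layer equation, \emph{Phys. Fluids} 28 (1985).
\bibitem{Da} E.~B. Davies, Pseudo-spectra, the harmonic oscillator and complex resonances, \emph{Proc. R. Soc. Lond. A} 455 (1999).
\bibitem{DK1} F. De Anna and J. Kortum, Linear instability of the Prandtl equations via hypergeometric functions and the harmonic oscillator, arXiv:2503.02417.
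\bibitem{DK2} F. De Anna and J. Kortum, Hadamard ill-posedness of the linearised Prandtl equations in Gevrey spaces, arXiv:2606.13542.
\bibitem{DG} H. Dietert and D. G\'erard-Varet, Well-posedness of the Prandtl equations without any structural assumption, \emph{Ann. PDE} 5 (2019).
\bibitem{EE} W. E and B. Engquist, Blowup of solutions of the unsteady Prandtl's equation, \emph{Comm. Pure Appl. Math.} 50 (1997).
\bibitem{EK} M. Escobedo and O. Kavian, Variational problems related to self-similar solutions of the heat equation, \emph{Nonlinear Anal.} 11 (1987).
\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, \emph{J. Amer. Math. Soc.} 23 (2010).
\bibitem{GM} D. G\'erard-Varet and N. Masmoudi, Well-posedness for the Prandtl system without analyticity or monotonicity, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000).
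\bibitem{GN} E. Grenier and T.~T. Nguyen, $L^\infty$ instability of Prandtl layers, \emph{Ann. PDE} 5 (2019).
\bibitem{IV} M. Ignatova and V. Vicol, Almost global existence for the Prandtl boundary layer equations, \emph{Arch. Ration. Mech. Anal.} 220 (2016).
\bibitem{LMY} W.-X. Li, N. Masmoudi and T. Yang, Well-posedness in Gevrey function space for 3D Prandtl equations without structural assumption, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{LZ} X. Lin and T. Zhang, Almost global existence for the 3D Prandtl boundary layer equations, \emph{Acta Appl. Math.} 169 (2020).
\bibitem{OS} O.~A. Oleinik and V.~N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.
\bibitem{PZ} M. Paicu and P. Zhang, Global existence and the decay of solutions to the Prandtl system with small analytic data, \emph{Arch. Ration. Mech. Anal.} 241 (2021).
\bibitem{PX} X. Pan and C.-J. Xu, Long-time existence of Gevrey-2 solutions to the 3D Prandtl boundary layer equations, arXiv:2212.02113.
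\bibitem{SC} M. Sammartino and R.~E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space. I, \emph{Comm. Math. Phys.} 192 (1998).
\bibitem{WWZ} C. Wang, Y. Wang and P. Zhang, On the global small solution of 2-D Prandtl system with initial data in the optimal Gevrey class, arXiv:2103.00681.
\bibitem{WZ} Y.-G. Wang and Y.-L. Zhao, Well-posedness of the compressible boundary layer equations with data in the Gevrey class, arXiv:2604.15878.
\bibitem{ZZ} P. Zhang and Z. Zhang, Long time well-posedness of Prandtl system with small and analytic initial data, \emph{J. Funct. Anal.} 270 (2016).
\end{thebibliography}
\end{document}
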